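\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title{GDoF Region of the Interference Channel with Limited Transmitter Cooperation under Arbitrary CSIT Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the entire Generalized Degrees of Freedom (GDoF) region of the two user interference channel with limited transmitter cooperation. The result holds for all channel strengths and for every quality of channel state information at the transmitters (CSIT), from finite precision to perfect. Sharing parts of the messages is optimal among all conferencing protocols. Under finite precision CSIT only the sum-GDoF under message sharing was known, and the region turns out to have facets whose weights vary continuously with the channel strengths. Our characterization gives the capacity region to within $O(\log\log P)$ bits, and a Besicovitch-type construction shows that this order cannot be improved. The converse rests on one lemma: under any reliable code, each receiver can decode everything that arrives above a suitably chosen noise floor.
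\end{abstract}

\section{Introduction}

Transmitters joined by a backhaul link can manage interference together. Their gain depends on two limited resources, the capacity of the link and the precision of the CSIT. The two user interference channel with limited transmitter cooperation is the smallest network in which these limits interact.

The extreme cases are well understood. Without cooperation, the GDoF region is that of Etkin, Tse and Wang \cite{ETW}. With unlimited cooperation the network is a broadcast channel, treated under finite precision CSIT in \cite{DJcoop} and under partial CSIT in \cite{DYJ}. With perfect CSIT and conferencing links in the sense of Willems \cite{Willems}, Wang and Tse \cite{WT} found the capacity region to within $6.5$ bits. The closest work to ours, and to our knowledge the strongest result with both limits present, is due to Wang, Yuan, Huang and Jafar \cite{WYHJ}. They found the sum-GDoF under finite precision CSIT when the transmitters share parts of their messages, and showed that a bit of cooperation is worth $0$, $1/3$, $1/2$ or $1$ bit of sum rate. Their theorems do not give the GDoF region, do not cover CSIT of intermediate precision, and do not bound more general protocols.

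This work settles all three questions. Theorem \ref{thm:region} gives the four dimensional GDoF region of the model of \cite{WYHJ}, for all channel strengths and CSIT levels. Theorem \ref{thm:conf} shows that interactive conferencing achieves nothing more, and neither does a helper who knows both messages. One may then ask for a constant gap result like that of \cite{WT}. Theorem \ref{thm:gap} shows that no such result can be stated in terms of the channel strengths and CSIT levels. The correct order of the gap is $\log\log P$.

The converse of \cite{WYHJ} derives a particular bound from the sum-set inequalities of \cite{DJsumset}. We instead extract from an arbitrary code the power levels and rate splits of a superposition scheme that performs as well, so that all the bounds follow at once. Our starting point, Lemma \ref{lem:collision}, is a version of the alignment probability estimate behind the aligned images bounds of Davoodi and Jafar \cite{DJais,DYJ}. The way we use it is modeled on Kaufman's energy method \cite{Kaufman} and on the dimension profiles of Falconer and Howroyd \cite{FH}. The achievable scheme uses the message structure of \cite{HK,WT,WYHJ} and the approximate zero-forcing of \cite{DYJ}, with power control and coded time sharing.

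\textit{Notation:} Logarithms are to base $2$, and $(x)^+=\max(x,0)$. Always $\{k,j\}=\{1,2\}$, and a statement involving $k$ is made for both values of $k$. On complex vectors, $\lfloor\cdot\rfloor$ acts on each real and imaginary coordinate. The letter $c$ denotes a positive constant that may change from line to line. It does not depend on $P$, on the block length $n$, or on the code. We take $P$ sufficiently large throughout.

\section{System Model: Interference Channel with Limited Cooperation}

Receiver $k$ observes
\begin{align}
Y_k(t)=\sqrt{P^{\alpha_{k1}}}G_{k1}(t)X_1(t)+\sqrt{P^{\alpha_{k2}}}G_{k2}(t)X_2(t)+Z_k(t),\qquad t=1,\dots,n.
\end{align}
Here $\alpha_{ki}\ge0$, the noise is i.i.d.\ $\mathcal{N_C}(0,1)$, and the complex inputs satisfy $\frac1n\sum_t\E|X_i(t)|^2\le1$. The receivers know the collection $\G$ of all channel coefficients. The messages are uniform. The messages, the noise and $\G$ are mutually independent. A signal written without a time index denotes the whole block.

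\subsection{Partial CSIT}
As in \cite{DYJ}, let
\begin{align}
G_{ki}(t)=\hat G_{ki}(t)+\sqrt{P^{-\beta_{ki}}}\,\tilde G_{ki}(t),\qquad \beta_{ki}\in[0,\infty],\qquad \beta_k=\min(\beta_{k1},\beta_{k2}).
\end{align}
The estimates $\hat G_{ki}(t)$ form arbitrary fixed sequences known to everyone. The transmitters know only the law of the errors $\tilde G_{ki}(t)$. For constants $\Delta,f_{\max}\ge1$ we assume the following.
\begin{itemize}
\item[(A1)] $|G_{ki}(t)|,|\hat G_{ki}(t)|\in[1/\Delta,\Delta]$ and $|\tilde G_{ki}(t)|\le\Delta$.
\item[(A2)] Conditioned on any finite set of the errors, any $r$ other errors have a joint density on $\mathbb{C}^r$ bounded by $f_{\max}^r$.
\item[(A3)] If $\alpha_{11}+\alpha_{22}=\alpha_{12}+\alpha_{21}$ and $\max(\beta_1,\beta_2)>0$, then $|G_{11}(t)G_{22}(t)-G_{12}(t)G_{21}(t)|\ge1/\Delta$.
\end{itemize}
Assumption (A3) excludes rank deficient channels and is used only for achievability. Finite precision CSIT is the case $\beta_{ki}=0$, and perfect CSIT is the case $\beta_{ki}=\infty$.

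\subsection{Cooperation}
Receiver $k$ wants the message $W_k$. We consider two models.

\emph{Message sharing} \cite{WYHJ}. Here $W_k=(W_{kk},W_{0k})$, and $X_k$ is a function of $(W_{kk},W_{01},W_{02})$. The capacity region $\mathcal{C}(P)$ is the closure of the set of tuples $(R_{11},R_{22},R_{01},R_{02})$ achievable with vanishing error probability. The GDoF region $\D$ is the set of limits $(d_{11},d_{22},d_{01},d_{02})$ of $R(P)/\log P$ with $R(P)\in\mathcal{C}(P)$. We write
\[
d_k=d_{kk}+d_{0k},\qquad d_\Sigma=d_1+d_2.
\]

\emph{General cooperation with budgets $\pi_{01},\pi_{02}$.} Here $X_1$ and $X_2$ are arbitrary functions of $(W_1,W_2)$ subject to
\begin{align}
H(X_j\mid W_j)\le n\,\pi_{0k}\log P. \label{eq:budget}
\end{align}
This includes every conference, with any number of rounds, in which Transmitter $k$ sends at most $n\pi_{0k}\log P$ bits. It also includes the case where a helper who knows both messages chooses those bits. Message sharing with $R_{0k}\le\pi_{0k}\log P$ is a special case. Let $\pi=\pi_{01}+\pi_{02}$. The full-duplex setting of \cite{WYHJ} has $\pi_{01}=\pi_{02}$, and the half-duplex setting optimizes over the division of $\pi$.

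\subsection{Sub-Messages and Signal Levels}
Each of $W_{kk},W_{0k}$ will be split into a common part (superscript $c$) and a private part (superscript $p$). Receiver $k$ treats the private parts of User $j$ as noise, and we let them arrive with power up to $P^{\mu_k}$. We call $\mu=(\mu_1,\mu_2)\in[0,\infty)^2$ the \emph{noise floors}. Define
\begin{align}
\omega_j&=\min(\mu_j+\beta_j,\alpha_{j1},\alpha_{j2}), & \mu_j'&=\max(\mu_j,\omega_j),\\
v_k&=\alpha_{kk}-(\alpha_{jk}-\mu_j)^+, & s_k&=\max_{i\in\{1,2\}}\big(\alpha_{ki}-(\alpha_{ji}-\mu_j')^+\big).
\end{align}
The levels $v_k$ and $s_k$ are those at which $W_{kk}^p$ and $W_{0k}^p$ can reach Receiver $k$. The heights above the floor that we need are
\begin{gather}
A_k=(v_k-\mu_k)^+,\quad B_k=(s_k-\mu_k)^+,\quad C_k=(\alpha_{kk}-\mu_k)^+,\quad I_k=(\alpha_{kj}-\mu_k)^+,\\
D_k=\max(B_k,C_k),\quad E_k=\max(A_k,I_k),\quad F_k=\max(B_k,I_k),\quad M_k=\max(C_k,I_k).
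\end{gather}
Since $v_k\le\min(s_k,\alpha_{kk})$ and $s_k\le\max(\alpha_{kk},\alpha_{kj})$, we have $A_k\le\min(B_k,C_k)$ and $B_k\le M_k$. Moreover,
\begin{equation}\label{eq:rel}
\begin{gathered}
A_k\le B_k\le\min(D_k,F_k),\qquad A_k\le E_k\le F_k,\qquad C_k\le D_k,\\
C_k\le A_k+E_j,\qquad A_k+M_k\le D_k+E_k.
\end{gathered}
\end{equation}
The first relation of the second line follows from $C_k\le A_k+I_j$. The last holds because $D_k$ and $E_k$ are both at least $A_k$, and one of them is at least $M_k$.

When $\mu$ is random with a finitely supported law $\sigma$, each of the symbols $A_k,\dots,M_k$ stands for its average under $\sigma$, taken after the maxima. The relations \eqref{eq:rel} survive averaging.

\section{Results}

\begin{definition}
$\PP(\sigma)$ is the set of nonnegative tuples $(d_{11},d_{22},d_{01},d_{02})$ that satisfy, for $k=1,2$,
\begin{align}
d_{kk}&\le C_k, \tag{D1}\\
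d_k&\le M_k, \tag{D2}\\
d_\Sigma&\le B_k+M_j, \tag{D3}\\
d_{kk}+d_j&\le A_k+M_j, \tag{D4}\\
d_{11}+d_{22}&\le E_1+E_2, \tag{D5}\\
d_{11}+d_{22}+d_k&\le A_k+E_j+M_k, \tag{D6}\\
d_{kk}+d_\Sigma&\le A_k+F_j+M_k, \tag{D7}\\
d_{11}+d_{22}+d_\Sigma&\le A_j+E_k+F_j+M_k, \tag{D8}\\
d_{kk}+d_\Sigma&\le A_k+D_k+M_j. \tag{D9}
\end{align}
A subscript, as in $\mathrm{(D9)}_1$, specifies the value of $k$.
\end{definition}

Label the users so that $\alpha_{12}\ge\alpha_{21}$, and put
\begin{align}
\nu=\big(\min(\alpha_{21},\alpha_{22})-\beta_2\big)^+,\qquad
\gamma=\nu-(\alpha_{21}-\alpha_{11})^+-(\alpha_{11}+\alpha_{22}-\alpha_{12}-\beta_2)^+.
\end{align}
Let $\sigma_\theta$ give probability $1-\theta$ to $\mu=(0,0)$ and probability $\theta$ to $\mu=(0,\nu)$. Write $\PP_\theta=\PP(\sigma_\theta)$.

\begin{theorem}\label{thm:region}
For all channel strengths and CSIT levels, the GDoF region under message sharing is
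\[
\D=\bigcup_{0\le\theta\le1}\PP_\theta.
\]
If $\gamma\le0$, then $\D=\PP_0$. If $\gamma>0$, let $\phi$ be the value of $A_1+D_1+M_2$ at $\mu=(0,0)$. Then $d\in\D$ if and only if $\theta^*=(d_{11}+d_\Sigma-\phi)^+/\gamma$ is at most $1$ and $d\in\PP_{\theta^*}$.
\end{theorem}

\begin{theorem}\label{thm:conf}
Under general cooperation, the GDoF pair $(d_1,d_2)$ is achievable if and only if
\[
\big((d_1-\pi_{01})^+,\ (d_2-\pi_{02})^+,\ \min(d_1,\pi_{01}),\ \min(d_2,\pi_{02})\big)\in\D.
\]
Every such pair is achieved by message sharing.
\end{theorem}

These theorems yield the sum-GDoF for arbitrary budgets and CSIT levels.

\begin{corollary}\label{cor:sum}
Evaluate all heights at $\mu=(0,0)$, and define
\begin{align*}
u_0&=\min_{k}\min\Big(B_k+M_j,\ A_k+M_j+\pi_{0k},\ E_1+E_2+\pi,\ \frac{A_j+E_k+F_j+M_k+\pi}{2}\Big),\\
u_k&=\min(C_k+\pi_{0k},\ M_k),\\
w_k&=A_k+\min\big(E_j+M_k+\pi,\ F_j+M_k+\pi_{0k},\ D_k+M_j+\pi_{0k}\big).
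\end{align*}
The sum-GDoF value with budgets $\pi_{01},\pi_{02}$, under either model of cooperation, is
\begin{align}
\D_\Sigma=\min\Big(u_0,\ u_1+u_2,\ \frac{w_1+u_2}{2},\ \frac{w_2+u_1}{2},\ \frac{w_1+w_2}{3}\Big).\label{eq:sum}
\end{align}
\end{corollary}

The last result describes how closely the GDoF region approximates capacity.

\begin{theorem}\label{thm:gap}
\begin{enumerate}
\item[(i)] There is a constant $c$, depending only on $\alpha_{ki},\beta_{ki},\Delta,f_{\max}$, such that for large $P$,
\[
R\in\mathcal{C}(P)\ \Rightarrow\ \frac{(R-c\log\log P)^+}{\log P}\in\D,\qquad\quad
d\in\D\ \Rightarrow\ (d\log P-c)^+\in\mathcal{C}(P),
\]
with the operations applied to each coordinate. The region of Theorem \ref{thm:conf} approximates the capacity region under general cooperation in the same sense.
\item[(ii)] Let all $\alpha_{ki}=1$, all $\beta_{ki}=0$, and $\pi_{01},\pi_{02}>0$. There are two i.i.d.\ laws for the channel coefficients, independent of $P$ and satisfying (A1)--(A3), such that the sum capacity is at most $\log P+O(1)$ under one and at least $\log P+\frac12\log\log P-O(1)$ under the other.
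\end{enumerate}
\end{theorem}

Some observations and examples follow.
\begin{enumerate}
\item Take finite precision CSIT and strong interference, $\min(\alpha_{12},\alpha_{21})\ge\max(\alpha_{11},\alpha_{22})$. At $\mu=(0,0)$, (D9) reads
\[
d_{kk}+d_\Sigma\le\alpha_{jk}+\max(\alpha_{kk},\alpha_{kj}-\alpha_{jj}).
\]
The bound of slope $1/3$ in \cite{WYHJ} is the sum of these two inequalities. The sum is always valid, but $\mathrm{(D9)}_1$ alone can be violated by raising a noise floor when $\gamma>0$.

\item Under perfect CSIT we have $\nu=0$, $B_k+M_j=\max(\alpha_{11}+\alpha_{22},\alpha_{12}+\alpha_{21})$ and $D_k+M_j=F_j+M_k$. Then (D7) and (D9) coincide, (D8) follows from (D4) and \eqref{eq:rel}, and we obtain the region of \cite{WT} for full rank channels.

\item No finite list of weight vectors describes $\D$ for all channel strengths. Take finite precision CSIT with $\alpha_{11}=\alpha_{22}=1$, $\alpha_{12}=3$ and $\alpha_{21}=a\in(1,2)$. In $\PP_\theta$, the bounds $\mathrm{(D9)}_1$ and $\mathrm{(D3)}_2$ are
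\[
d_{11}+d_\Sigma\le a+2+(2-a)\theta,\qquad d_\Sigma\le a+2-(a-1)\theta.
\]
Eliminating $\theta$ gives
\[
a\,d_{11}+d_{22}+d_{01}+d_{02}\le a+2.
\]
This is a facet of $\D$. Indeed, equality holds at the four affinely independent points $(0,0,3,a-1)$, $(0,0,2,a)$, $(0,2-a,2,2a-2)\in\PP_0$ and $(1,0,2,0)\in\PP_1$.

\item Under finite precision CSIT the slope $1/3$ requires strong interference \cite{WYHJ}. With intermediate precision it also occurs under weak interference. For $\alpha_{kk}=1$, $\alpha_{kj}=0.6$, $\beta_k=0.2$ and $\pi_{01}=\pi_{02}$, Corollary \ref{cor:sum} gives
\[
\D_\Sigma=\min\Big(1.2+\pi,\ \frac{4+\pi}{3},\ 1.6\Big).
\]
The middle term is active for $0.2\le\pi\le0.8$.
\end{enumerate}

\section{Proof of General Converse}

Fix $P$ and a sequence of codes with vanishing error probability, under either model. In both models $X=(X_1,X_2)$ is a function of $(W_1,W_2)$. We write $f\lesssim g$ if
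\[
f\le g+cn\log\log P+o(n),
\]
where $o(n)$ refers to $n\to\infty$ with $P$ fixed.

For $\xi=(\xi_1,\xi_2)\in\mathbb{C}^2$, let $L_{kt}\xi=\sum_i\sqrt{P^{\alpha_{ki}}}G_{ki}(t)\xi_i$. Define $\hat L_{kt}$ in the same way with $\hat G$ in place of $G$, and let
\begin{align}
\Lambda_{kt}\xi=\Big(\hat L_{kt}\xi,\ \sqrt{P^{\alpha_{k1}-\beta_{k1}}}\,\xi_1,\ \sqrt{P^{\alpha_{k2}-\beta_{k2}}}\,\xi_2\Big)\in\mathbb{C}^3.
\end{align}
The map $\Lambda_{kt}$ is not random. By (A1),
\begin{align}
|L_{kt}\xi|\le c\,\|\Lambda_{kt}\xi\|.\label{eq:dom}
\end{align}

\subsection{Decoding above a Noise Floor}
In this subsection the receiver is fixed, and we drop the index $k$ from $W,Y,L,\hat L,\Lambda$.

\begin{lemma}\label{lem:collision}
For all $\xi(1),\dots,\xi(n)\in\mathbb{C}^2$,
\[
\E\prod_t e^{-|L_t\xi(t)|^2/2}\le\prod_t\frac{c}{1+\|\Lambda_t\xi(t)\|^2}.
\]
\end{lemma}
\begin{proof}
Let $\eta_t=\max_i\sqrt{P^{\alpha_{ki}-\beta_{ki}}}|\xi_i(t)|$, so that $|L_t\xi(t)-\hat L_t\xi(t)|\le2\Delta\eta_t$.

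If $|\hat L_t\xi(t)|\ge4\Delta\eta_t$, then $|L_t\xi(t)|\ge\|\Lambda_t\xi(t)\|/c$ for every channel realization, and the $t$-th factor obeys its bound surely. For all other $t$ we have $\|\Lambda_t\xi(t)\|\le c\eta_t$. If also $\eta_t\le1$, we bound the factor by $1$.

For each remaining $t$, select the error $\tilde G_{ki}(t)$ whose index $i$ attains $\eta_t$, and condition on all unselected errors in the block. By (A2), the joint density of the selected errors is at most $f_{\max}$ per variable. Integrating the $t$-th factor over its selected error gives at most $c/\eta_t^2\le c/(1+\|\Lambda_t\xi(t)\|^2)$.
\end{proof}

The next lemma is the main step. It finds a floor $\lambda$ such that the part $\bar Y$ of the received signal above the floor reveals both the desired message and a quantization $T$ of the input pair.

\begin{lemma}\label{lem:floor}
There is a random vector $\lambda\in\mathbb{Z}_{\ge0}^n$, a function of $(W_1,W_2)$, such that $H(\lambda)\lesssim0$ and the sequences
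\[
T(t)=\big\lfloor2^{-\lambda(t)/2}\Lambda_tX(t)\big\rfloor,\qquad \bar Y(t)=\big\lfloor2^{-\lambda(t)/2}L_tX(t)\big\rfloor
\]
satisfy $H(W,T\mid\bar Y,\G)\lesssim0$.
\end{lemma}
\begin{proof}
\emph{Step 1: choice of the floor.} Let $p(x\mid w)$ be the law of $X$ given $W=w$. The noise density is at most $e^{-\|z\|^2}$, so
\[
h(Y\mid W,\G)\ge-\E\log\sum_{x}p(x\mid W)\prod_te^{-|L_t(X(t)-x(t))+Z(t)|^2}.
\]
Condition on $(W,X)$ and use Jensen's inequality to move the expectation over $(Z,\G)$ inside the logarithm. Since $\E e^{-|a+Z(t)|^2}=\frac12e^{-|a|^2/2}$, Lemma \ref{lem:collision} gives
\begin{align}
h(Y\mid W,\G)\ge-\E\log\sum_xp(x\mid W)\prod_t\frac{c}{1+\|\Lambda_t(X(t)-x(t))\|^2}.\label{eq:energy}
\end{align}
For $\ell\in\mathbb{Z}_{\ge0}^n$, put $|\ell|=\sum_t\ell(t)$ and
\[
b_\ell(w,x)=\Pr\big\{\|\Lambda_t(X(t)-x(t))\|^2<2^{\ell(t)}\text{ for all }t\ \big|\ W=w\big\}.
\]
If $m$ is the least nonnegative integer with $r<2^m$, then $1/(1+r)\le2\cdot2^{-m}$. The sum in \eqref{eq:energy} is therefore at most $c^n\sum_\ell2^{-|\ell|}b_\ell(W,X)$.

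Let $\epsilon=1/\log P$, and let $\lambda$ be a value of $\ell$ that maximizes $2^{-(1-\epsilon)|\ell|}b_\ell(W,X)$. A maximizer exists because these numbers are positive and tend to zero as $|\ell|\to\infty$. Since $\sum_\ell2^{-\epsilon|\ell|}\le(2/\epsilon)^n$, we get
\begin{align}
h(Y\mid W,\G)\ge(1-\epsilon)\E|\lambda|-\E\log b_\lambda(W,X)-n\log(c\log P).\label{eq:max}
\end{align}
The power constraint bounds the left side by $cn\log P$, and $b_\lambda\le1$. Hence $\E|\lambda|\le cn\log P$, and so $\epsilon\,\E|\lambda|\le cn$. A nonnegative integer variable of mean $m$ has entropy at most $\log(e(1+m))$. By concavity, $H(\lambda)\le n\log(c\log P)\lesssim0$.

\emph{Step 2: from probabilities to entropy.} Let $[x]_\ell\in\mathbb{Z}^{6n}$ be the sequence $\lfloor2^{-\ell(t)/2}\Lambda_tx(t)\rfloor$, so that $T=[X]_\lambda$. For each fixed $(w,\ell)$,
\[
r(z\mid w,\ell)=3^{-6n}\Pr\big\{\|[X]_\ell-z\|_\infty\le1\ \big|\ W=w\big\}
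\]
is a probability distribution on $z\in\mathbb{Z}^{6n}$. Also $b_\ell(w,x)\le3^{6n}r([x]_\ell\mid w,\ell)$, because numbers at distance less than $1$ have floors that differ by at most $1$. By the nonnegativity of relative entropy,
\[
H(T\mid W,\lambda)\le-\E\log r(T\mid W,\lambda)\le-\E\log b_\lambda(W,X)+6n\log3.
\]
Together with \eqref{eq:max} and $H(\lambda)\lesssim0$, this yields
\begin{align}
\E|\lambda|+H(T\mid W)\lesssim h(Y\mid W,\G).\label{eq:lower}
\end{align}

\emph{Step 3: Fano's inequality.} Given $\lambda$, the variable $Y(t)-2^{\lambda(t)/2}\bar Y(t)$ has second moment at most $c\,2^{\lambda(t)}$. Therefore
\begin{align}
h(Y\mid\G)\le H(\bar Y,\lambda\mid\G)+h(Y\mid\bar Y,\lambda,\G)\lesssim H(\bar Y\mid\G)+\E|\lambda|.\label{eq:upper}
\end{align}
Fano's inequality gives $H(W)\lesssim h(Y\mid\G)-h(Y\mid W,\G)$. Substituting \eqref{eq:lower} and \eqref{eq:upper}, the terms $\E|\lambda|$ cancel, and
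\[
H(W,T)\lesssim H(\bar Y\mid\G).
\]
By \eqref{eq:dom}, $(T,\lambda,\G)$ leaves at most $c$ possible values for each $\bar Y(t)$, so $H(\bar Y\mid W,T,\G)\lesssim0$. Since $(W,T)$ is independent of $\G$,
\[
H(W,T\mid\bar Y,\G)=H(W,T)+H(\bar Y\mid W,T,\G)-H(\bar Y\mid\G)\lesssim0.\qedhere
\]
\end{proof}

\subsection{Extracting a Rate Split}
Apply Lemma \ref{lem:floor} at both receivers to obtain $\lambda_k,T_k,\bar Y_k$. Put $\mu_k(t)=\lambda_k(t)/\log P$, and let $\sigma$ be the law of $(\mu_1(t),\mu_2(t))$ for a uniformly random time $t$. It has finite support. In this subsection the heights $A_k,\dots,M_k$ are averages under $\sigma$. With $N=n\log P$, define
\begin{align*}
d_k&=H(W_k)/N, & d_{kk}&=H(W_k\mid W_j,X_j)/N,\\
y_k&=H(T_j\mid W_j)/N, & x_k&=H(T_j\mid W_j,X_j)/N.
\end{align*}
Then $0\le x_k\le y_k$. We will see that $y_k$ acts as the GDoF of all common parts of $W_k$, and $x_k$ as that of the noncooperative common part.

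\begin{lemma}\label{lem:split}
Up to an additive error $(c\log\log P+o(1))/\log P$, we have
\begin{align}
d_{kk}-x_k&\le A_k,\tag{S1}\\
d_k-y_k&\le B_k,\tag{S2}\\
d_{kk}&\le C_k,\tag{S3}\\
d_k-y_k+x_k&\le D_k,\tag{S4}\\
d_{kk}-x_k+x_j&\le E_k,\tag{S5}\\
d_k-y_k+x_j&\le F_k,\tag{S6}\\
d_k+y_j&\le M_k.\tag{S7}
\end{align}
\end{lemma}
\begin{proof}
The labeling of the users plays no role here, so take $k=1$.

\emph{Step 1: a counting principle.} Let $\rho(t)=\lceil\log(1+\|X(t)\|^2)\rceil$. The power constraint gives $\E\sum_t\rho(t)\le cn$, and hence $H(\rho)\le cn$. So $Q=(\lambda_1,\lambda_2,\rho)$ satisfies $H(Q)\lesssim0$.

Let $\Psi$ be a function of the messages. Let $J(t)=\lfloor K_tX(t)\rfloor$, where $K_t:\mathbb{C}^2\to\mathbb{C}$ is linear and determined by $(Q,\G)$. Consider two message pairs with the same $(\Psi,Q)$, and let $\xi$ be the difference of their inputs at time $t$. Suppose that always $|K_t\xi|^2\le c\,2^{\rho(t)}P^{\tau(t)}$, where $\tau(t)$ is a function of $Q$. Given $(\Psi,Q,\G)$, the symbol $J(t)$ then has at most $c\,2^{\rho(t)}P^{\tau(t)^+}$ possible values. Thus
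\begin{align}
H(J\mid\Psi,\G)\lesssim\log P\sum_t\E\,\tau(t)^+.\label{eq:count}
\end{align}
Note that equality of $Q$ alone gives $\|\xi\|^2\le c\,2^{\rho(t)}$.

\emph{Step 2: what $T_2$ reveals about each input.} Suppressing $t$, let
\[
p=(\alpha_{21}-\mu_2)^+,\quad q_i=(\alpha_{2i}-\mu_2')^+,\qquad
\Gamma=\big\lfloor\sqrt{P^{p}}X_1\big\rfloor,\quad \Phi_i=\big\lfloor\sqrt{P^{q_i}}X_i\big\rfloor.
\]
These are functions of one input and $Q$, so $H(\Gamma\mid X_1)\lesssim0$ and $H(\Phi_i\mid X_i)\lesssim0$. We claim that also
\begin{align}
H(\Phi_1,\Phi_2\mid T_2)\lesssim0,\qquad H(\Gamma\mid T_2,X_2)\lesssim0.\label{eq:reveal}
\end{align}
If two message pairs have the same $(T_2,Q)$, then $\|\Lambda_{2t}\xi\|^2\le6P^{\mu_2}$. Put $\zeta_i=P^{\alpha_{2i}}|\xi_i|^2$. The first coordinate of $\Lambda_{2t}\xi$ and (A1) give
\begin{align}
\max_i\zeta_i\le c\big(P^{\mu_2}+\min_i\zeta_i\big).\label{eq:zeta}
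\end{align}
The other two coordinates give $\min_i\zeta_i\le cP^{\mu_2+\beta_2}$. In addition, $\zeta_i\le c\,2^\rho P^{\alpha_{2i}}$. Hence $\min_i\zeta_i\le c\,2^\rho P^{\omega_2}$, and by \eqref{eq:zeta} both $\zeta_i$ are at most $c\,2^\rho P^{\mu_2'}$. It follows that $P^{q_i}|\xi_i|^2\le c\,2^\rho$. If the pairs also have the same $X_2$, then $\zeta_2=0$, so $\zeta_1\le cP^{\mu_2}$ and $P^p|\xi_1|^2\le c\,2^\rho$. Now \eqref{eq:count} with $\tau=0$ proves \eqref{eq:reveal}.

\emph{Step 3: what Receiver 1 can resolve.} For any function $\Psi$ of the messages, Lemma \ref{lem:floor} gives
\[
H(W_1,T_1\mid\Psi)=H(W_1,T_1\mid\Psi,\G)\lesssim H(\bar Y_1\mid\Psi,\G).
\]
We bound the right side by \eqref{eq:count}, with $K_t=P^{-\mu_1(t)/2}L_{1t}$. We have $|L_{1t}\xi|^2\le c\max_iP^{\alpha_{1i}}|\xi_i|^2$. Equality of $\Gamma$ forces $|\xi_1|^2\le2P^{-p}$, equality of $\Phi_i$ forces $|\xi_i|^2\le2P^{-q_i}$, and equality of $X_2$ forces $\xi_2=0$. Since $\alpha_{11}-p=v_1$ and $\alpha_{1i}-q_i\le s_1$, we obtain $H(W_1,T_1\mid\Psi)\lesssim N\cdot(\text{height})$ in each of the following cases.
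\begin{equation}\label{eq:table}
\begin{array}{c|ccccccc}
\Psi&(\Gamma,X_2)&(\Phi_1,\Phi_2)&X_2&\Phi_2&\Gamma&\Phi_1&\text{constant}\\ \hline
\text{height}&A_1&B_1&C_1&D_1&E_1&F_1&M_1
\end{array}
\end{equation}

\emph{Step 4: the seven inequalities.} The messages are independent and determine $T_2$. So the chain rule gives
\[
N(d_1-y_1)=H(W_1\mid W_2,T_2),\qquad N(d_{11}-x_1)=H(W_1\mid W_2,X_2,T_2).
\]
We now use Step 2 and the inequality $H(U\mid V)\le H(U\mid V')+H(V'\mid V)$:
\begin{align*}
N(d_{11}-x_1)&\lesssim H(W_1\mid\Gamma,X_2),\\
N(d_1-y_1)&\lesssim H(W_1\mid\Phi_1,\Phi_2),\\
Nd_{11}&\le H(W_1\mid X_2),\\
N(d_1-y_1+x_1)&\lesssim H(W_1\mid W_2,\Phi_2,T_2)+H(T_2\mid W_2,\Phi_2)=H(W_1\mid W_2,\Phi_2)\le H(W_1\mid\Phi_2),\\
N(d_{11}-x_1+x_2)&\lesssim H(W_1\mid\Gamma)+H(T_1\mid W_1,\Gamma)=H(W_1,T_1\mid\Gamma),\\
N(d_1-y_1+x_2)&\lesssim H(W_1\mid\Phi_1)+H(T_1\mid W_1,\Phi_1)=H(W_1,T_1\mid\Phi_1),\\
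N(d_1+y_2)&=H(W_1,T_1).
\end{align*}
The seven columns of \eqref{eq:table}, in order, turn these into (S1)--(S7).
\end{proof}

Each of (D1)--(D9) follows by adding the inequalities among (S1)--(S7) whose right sides appear in it, and then using $0\le x_k\le y_k$. For example, (D8) is the sum of $\mathrm{(S1)}_j$, $\mathrm{(S5)}_k$, $\mathrm{(S6)}_j$ and $\mathrm{(S7)}_k$. So (D1)--(D9) hold under $\sigma$, with an error of the same order.

\subsection{Converse for Theorems \ref{thm:region}, \ref{thm:conf} and \ref{thm:gap}(i)}
It remains to show that two values of $\mu$ suffice.

\begin{lemma}\label{lem:two}
Let $\alpha_{12}\ge\alpha_{21}$.
\begin{enumerate}
\item[(a)] As functions of $\mu$, the right sides of (D1)--(D8) are nonincreasing in both coordinates. The right side $\phi_k$ of $\mathrm{(D9)}_k$ is nonincreasing in $\mu_k$.
\item[(b)] For every finitely supported $\sigma$ there is $\theta\in[0,1]$ such that every right side is at least as large under $\sigma_\theta$ as under $\sigma$.
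\end{enumerate}
\end{lemma}
\begin{proof}
(a) A height with subscript $k$ is nonincreasing in $\mu_k$, and is nondecreasing and $1$-Lipschitz in $\mu_j$. We also have three facts.
\begin{itemize}
\item $C_k$ and $M_k$ do not depend on $\mu_j$.
\item $A_k$ and $E_k$ are constant in $\mu_j$ for $\mu_j\ge\alpha_{jk}$. Below that value, each of $E_j,F_j,M_j$ decreases at unit rate in $\mu_j$.
\item $B_k,D_k,F_k$ are constant in $\mu_j$ for $\mu_j\ge\max(\alpha_{j1},\alpha_{j2})$. Below that value, $M_j$ decreases at unit rate.
\end{itemize}
In each of (D1)--(D8), and for each coordinate of $\mu$, these facts pair every term that can increase with a distinct term that compensates for it. In $\phi_k=A_k+D_k+M_j$, no term increases with $\mu_k$.

(b) We modify $\mu$ in three steps, none of which decreases a right side.

First replace $\mu_1$ by $0$. By (a), only $\phi_2=A_2+D_2+M_1$ needs checking. Let $r=(\alpha_{12}-\alpha_{22})^+$, and raise the first coordinate from $0$ to $\mu_1$. The term $A_2$ is constant on $[0,r]$ and beyond $\alpha_{12}$, so it grows by at most $(\min(\mu_1,\alpha_{12})-r)^+$. The term $D_2$ grows by at most $\min(\mu_1,(\alpha_{21}-\alpha_{22})^+)\le\min(\mu_1,r)$. The total growth is at most $\min(\mu_1,\alpha_{12})$, and $M_1$ drops by at least this much.

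Next replace $\mu_2$ by $\min(\mu_2,\nu)$. Only $\phi_1=A_1+D_1+M_2$ needs checking. Let $m=\min(\alpha_{21},\alpha_{22})$. For $\nu\le\mu_2\le m$ we have $\mu_2'=m$, so $D_1$ is constant. For $\mu_2\ge m$, the term $A_1$ is constant if $m=\alpha_{21}$, and $D_1=M_1$ is constant if $m=\alpha_{22}$. So beyond $\nu$ at most one term increases at a time, and $M_2$ compensates for it.

Finally, suppose $\nu>0$. For $\mu_2\in[0,\nu]$ we have
\begin{align}
v_1=\alpha_{11}-\alpha_{21}+\mu_2,\qquad s_1=\max(\alpha_{11}-\alpha_{21},\alpha_{12}-\alpha_{22})+\beta_2+\mu_2,\label{eq:affine}
\end{align}
while $v_2$ and $s_2$ do not depend on $\mu_2$. Every height is then a maximum of affine functions of $\mu_2$, and hence is convex. Replace $\mu_2$ by the variable on $\{0,\nu\}$ with the same mean.
\end{proof}

We now return to the rates. Under message sharing, $X_j$ is a function of $(W_j,W_{0k})$, so $H(W_k\mid W_j,X_j)\ge nR_{kk}$. Under general cooperation, set $R_{kk}=(R_k-\pi_{0k}\log P)^+$ and $R_{0k}=R_k-R_{kk}$. The same inequality then holds by \eqref{eq:budget}, because $H(W_k\mid W_j,X_j)=H(W_k)-H(X_j\mid W_j)$.

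The left sides of (D1)--(D9) are nondecreasing in $d_{11},d_{22},d_1,d_2$. Apply Lemma \ref{lem:two} for each $n$, and pass to a subsequence along which $\theta$ converges. We conclude that $R/\log P$ satisfies the inequalities of some $\PP_\theta$ with error at most $c\log\log P/\log P$. Since $\theta$ ranges over a compact set, this extends to the closure of the achievable rates.

In terms of the four coordinates, every left side has nonnegative integer coefficients, and every right side is nonnegative. So $(R-c\log\log P)^+/\log P$ satisfies the inequalities exactly: either a coordinate appearing on the left has dropped by the full error, or the left side has become zero. This is the outer bound in Theorem \ref{thm:gap}(i), with $\bigcup_\theta\PP_\theta$ in place of $\D$. The union is closed, so letting $P\to\infty$ gives the outer bounds in Theorems \ref{thm:region} and \ref{thm:conf}.

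\section{Achievability}
Fix $d\in\PP_\theta$. We show that $(d\log P-c)^+\in\mathcal{C}(P)$. This proves $\D=\bigcup_\theta\PP_\theta$ and completes the proofs of Theorems \ref{thm:conf} and \ref{thm:gap}(i).

\subsection{Choice of the Rate Split}
With heights averaged under $\sigma_\theta$, set
\begin{align*}
x_k&=\max\big(0,\ d_{kk}-A_k,\ d_{11}+d_{22}-E_k-A_j\big),\\
y_k&=\max\big(x_k,\ d_k-B_k,\ d_k-D_k+x_k,\ d_k-F_k+x_j\big).
\end{align*}
We check that (S1)--(S7) hold exactly. Inequalities (S1), (S2), (S4) and (S6) hold by construction, and (S3) is (D1).

For (S5) we need $d_{kk}-E_k+x_j\le x_k$. Substitute the three candidates for $x_j$. The first gives at most $d_{kk}-A_k$, since $A_k\le E_k$. The second gives the third candidate for $x_k$. The third gives at most $d_{kk}-A_k$, by (D5).

For (S7) we need $d_j+y_k\le M_j$. The four candidates for $y_k$ lead to the following conditions.
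\begin{itemize}
\item $d_j+x_k\le M_j$. For the three candidates for $x_k$, this is $\mathrm{(D2)}_j$, $\mathrm{(D4)}_k$ and $\mathrm{(D6)}_j$.
\item $d_\Sigma\le B_k+M_j$. This is $\mathrm{(D3)}_k$.
\item $d_\Sigma+x_k\le D_k+M_j$. The first two candidates for $x_k$ are covered by $\mathrm{(D3)}_k$ and $\mathrm{(D9)}_k$. The third requires $d_{11}+d_{22}+d_\Sigma\le A_j+D_k+E_k+M_j$. This follows by adding the two inequalities (D4) and using $A_k+M_k\le D_k+E_k$.
\item $d_\Sigma+x_j\le F_k+M_j$. The three candidates for $x_j$ are covered by $\mathrm{(D3)}_k$, $\mathrm{(D7)}_j$ and $\mathrm{(D8)}_j$.
\end{itemize}

We also have $x_k\le d_{kk}$, because $d_{jj}\le C_j\le A_j+E_k$. Lastly, $y_k\le x_k+d_{0k}$. For the three nontrivial candidates for $y_k$, this follows from (S1) with $A_k\le B_k$, from (S3) with $C_k\le D_k$, and from (S5) with $E_k\le F_k$. We may therefore give the sub-messages the nonnegative GDoF values
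\[
W_{kk}^c:\ x_k,\qquad W_{kk}^p:\ d_{kk}-x_k,\qquad W_{0k}^c:\ y_k-x_k,\qquad W_{0k}^p:\ d_{0k}-y_k+x_k.
\]
A sub-message with value $r$ is sent at rate $(r\log P-c_0)^+$, where $c_0$ is a large constant.

\subsection{Encoding and Decoding}
Use the floors $\mu(t)=(0,\nu)$ in $\lfloor\theta n\rfloor$ channel uses, and $\mu(t)=(0,0)$ in the rest. All codewords span the whole block. Draw independent codebooks with independent zero mean circular Gaussian symbols, as follows.
\begin{itemize}
\item $X_0^c\in\mathbb{C}^2$ carries $(W_{01}^c,W_{02}^c)$ and has identity covariance.
\item $X_{kk}^c$ carries $W_{kk}^c$ and has variance $1$.
\item $X_{kk}^p$ carries $W_{kk}^p$ and has variance $P^{-(\alpha_{jk}-\mu_j)^+}$.
\item $X_{0k}^p\in\mathbb{C}^2$ carries $W_{0k}^p$ and has covariance
\[
\mathrm{Diag}\big(P^{-(\alpha_{j1}-\mu_j)^+},P^{-(\alpha_{j2}-\mu_j)^+}\big)+z_kz_k^\dagger,\qquad
z_k=\begin{pmatrix}\sqrt{P^{\omega_j-\alpha_{j1}}}\,\hat G_{j2}\\ -\sqrt{P^{\omega_j-\alpha_{j2}}}\,\hat G_{j1}\end{pmatrix}.
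\]
\end{itemize}
Transmitter $k$ sends $X_{kk}^c+X_{kk}^p$ plus the $k$-th coordinate of $X_0^c+X_{01}^p+X_{02}^p$. All variances are bounded, so after scaling by a constant each transmitter has expected power at most $1/4$.

The private signals of User $k$ reach Receiver $j$ with power at most $cP^{\mu_j}$. This is immediate except for the beam $z_k$, whose received power is at most
\[
P^{\omega_j}|G_{j1}\hat G_{j2}-G_{j2}\hat G_{j1}|^2\le cP^{\omega_j-\beta_j}\le cP^{\mu_j}.
\]

At Receiver $k$, the signals $X_0^c,X_{kk}^c,X_{jj}^c,X_{kk}^p,X_{0k}^p$ have powers at least $1/c$ times
\[
P^{\max(\alpha_{kk},\alpha_{kj})},\quad P^{\alpha_{kk}},\quad P^{\alpha_{kj}},\quad P^{v_k},\quad P^{s_k},
\]
respectively. Only the last needs comment. If $\mu_j'=\mu_j$, it comes from the diagonal part of the covariance. Otherwise $\beta_j>0$ and $s_k=\omega_j+\max_i(\alpha_{ki}-\alpha_{ji})$. Up to the scaling, the beam then arrives with power
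\[
P^{\omega_j}\Big|\sqrt{P^{\alpha_{k1}-\alpha_{j1}}}\,G_{k1}\hat G_{j2}-\sqrt{P^{\alpha_{k2}-\alpha_{j2}}}\,G_{k2}\hat G_{j1}\Big|^2\ge P^{s_k}/c.
\]
If the two exponents differ, this holds because one term dominates. If they are equal, it holds by (A3), since $\hat G_{ji}-G_{ji}\to0$ uniformly as $P\to\infty$.

Let $\varsigma_t\le cP^{\mu_k(t)}$ be the variance at Receiver $k$ of the noise plus the private signals of User $j$, given $\G$. The receiver tests each tuple of indices for the five signals above by subtracting the corresponding codewords from $Y_k$. It accepts the tuple if the residual $\mathsf{e}$ satisfies $\sum_t|\mathsf{e}(t)|^2/\varsigma_t\le2n$. It then reads its own sub-messages from any accepted tuple.

Fix $\G$ and average over the codebooks. By Chebyshev's inequality, the true tuple is accepted with probability at least $1-1/n$. Consider a tuple that is wrong in exactly a set $\mathcal{S}$ of the five indices. Its wrong codewords add to the residual an independent Gaussian sequence, whose variance $p_t$ is the total received power of the signals in $\mathcal{S}$. For $U\sim\mathcal{N_C}(0,p)$ and any $a\in\mathbb{C}$ we have $\E e^{-|a+U|^2/\varsigma}\le(1+p/\varsigma)^{-1}$. By Markov's inequality, the tuple is accepted with probability at most
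\[
e^{2n}\prod_t(1+p_t/\varsigma_t)^{-1}\le c^n\prod_tP^{-h_{\mathcal{S}}(t)}.
\]
Here $h_{\mathcal{S}}(t)$ is the largest height at $\mu(t)$ of a member of $\mathcal{S}$, the five heights being $M_k,C_k,I_k,A_k,B_k$.

The set $\mathcal{S}=\{X_{jj}^c\}$ causes no error. If $\mathcal{S}$ contains $X_0^c$, or both $X_{11}^c$ and $X_{22}^c$, it has the same height as the set of all five signals. Any other nonempty $\mathcal{S}$ keeps its height when $X_{kk}^p$ is added to it. So it suffices to consider seven sets:
\[
\begin{array}{l|l|c}
\mathcal{S}&\text{total GDoF}&\text{height}\\ \hline
X_{kk}^p&d_{kk}-x_k&A_k\\
X_{kk}^p,X_{0k}^p&d_k-y_k&B_k\\
X_{kk}^p,X_{kk}^c&d_{kk}&C_k\\
X_{kk}^p,X_{0k}^p,X_{kk}^c&d_k-y_k+x_k&D_k\\
X_{kk}^p,X_{jj}^c&d_{kk}-x_k+x_j&E_k\\
X_{kk}^p,X_{0k}^p,X_{jj}^c&d_k-y_k+x_j&F_k\\
\text{all five}&d_k+y_j&M_k
\end{array}
\]
By (S1)--(S7), the total GDoF of each set is at most its average height. A set of wrong indices contains a sub-message of positive rate, and that rate was reduced by $c_0$. For large $c_0$ the union bound therefore tends to zero, uniformly in $\G$. By Markov's inequality, some choice of codebooks has vanishing error probability and meets both power constraints.

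\section{Explicit Forms of the Region and the Sum-GDoF}

\subsection{The Membership Test in Theorem \ref{thm:region}}
By Lemma \ref{lem:two}(a), the only right side that can increase with $\theta$ is that of $\mathrm{(D9)}_1$. It equals $\phi+\theta g$, where $g=\phi_1(0,\nu)-\phi_1(0,0)$. We claim that $g^+=\gamma^+$.

This is clear if $\nu=0$. Otherwise, put $a=(\alpha_{21}-\alpha_{11})^+$ and $b=(\alpha_{11}+\alpha_{22}-\alpha_{12}-\beta_2)^+$, and raise $\mu_2$ from $0$ to $\nu$. By \eqref{eq:affine}, $A_1$ grows by $(\nu-a)^+$, and $D_1$ grows by
\[
\Big(\nu-\big(\min(\alpha_{21},\alpha_{11}+\alpha_{22}-\alpha_{12})-\beta_2\big)^+\Big)^+=(\nu-b)^+.
\]
The equality uses $\nu\le\alpha_{21}-\beta_2$. Meanwhile $M_2$ drops by $\nu$. Hence $g=(\nu-a)^++(\nu-b)^+-\nu$, and $g^+=(\nu-a-b)^+=\gamma^+$.

If $\gamma\le0$, then $\PP_\theta\subseteq\PP_0$ for all $\theta$. If $\gamma>0$, the best choice for a given $d$ is the least $\theta\ge0$ that satisfies $\mathrm{(D9)}_1$, which is $\theta^*$. This completes the proof of Theorem \ref{thm:region}.

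\subsection{Proof of Corollary \ref{cor:sum}}
Fix $\theta$, and define $u_0,u_k,w_k$ using the heights under $\sigma_\theta$. By Theorem \ref{thm:conf}, we must impose (D1)--(D9) with $d_{kk}=e_k^+$, where $e_k=d_k-\pi_{0k}$.

It is enough to impose them with $d_{kk}=e_k$. Indeed, the versions in which some $e_k$ is replaced by $0$ then follow from \eqref{eq:rel}. This is trivial for (D1). For (D4), (D7) and (D9), and whenever both variables are replaced, it follows from (D2) and (D3). The remaining cases, which come from (D5), (D6) and (D8), are
\begin{gather*}
e_k\le C_k\le E_1+E_2,\qquad e_k+d_k\le C_k+M_k\le A_k+E_j+M_k,\qquad e_j+d_k\le A_j+M_k\le E_j+M_k,\\
e_k+d_\Sigma\le A_k+F_j+M_k\le E_k+F_j+M_k,\qquad e_j+d_\Sigma\le C_j+B_j+M_k\le A_j+E_k+F_j+M_k.
\end{gather*}
So the constraints are
\[
0\le d_k\le u_k,\qquad d_1+d_2\le u_0,\qquad 2d_k+d_j\le w_k.
\]
A sum $S\in[0,u_0]$ is feasible exactly when $\max(0,S-u_2,2S-w_2)\le\min(S,u_1,w_1-S)$. Since $u_0\le w_k$ by \eqref{eq:rel}, the largest such $S$ is the right side of \eqref{eq:sum}.

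It remains to see that $\theta=0$ is optimal, and we may assume $\gamma>0$. Then $\alpha_{22}-\beta_2\ge\nu>\alpha_{11}+\alpha_{22}-\alpha_{12}-\beta_2$, so $\alpha_{12}>\alpha_{11}$. Hence $E_1=F_1=M_1=\alpha_{12}$ for all $\theta$. Each of $C_2,D_2,M_2$ decreases in $\theta$ at rate $\nu$, so $u_2$ and $w_2$ decrease at rate at least $\nu$. The quantities $u_0,u_1$ do not increase, and $w_1$ increases at rate at most $\gamma\le\nu$. Thus no term in \eqref{eq:sum} increases with $\theta$.

\section{Necessity of the $\log\log P$ Gap}
We prove Theorem \ref{thm:gap}(ii). In this section $c$ may depend on $\pi_{01},\pi_{02}$. Let the coefficients be independent across links and time, each uniform on a disc of radius $1/100$ centered at its estimate. Take $\hat G_{11}=\hat G_{21}=1$ and $\hat G_{12}=3/2$.

If $\hat G_{22}=3/2$, the two receivers are statistically equivalent. Either one can then decode both messages, and the sum capacity is at most $\log P+c$.

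Now let $\hat G_{22}=7/2$. The ratios $\vartheta_k=G_{k2}/G_{k1}$ satisfy $\operatorname{Re}\vartheta_1\in[1.4,1.6]$ and $\operatorname{Re}\vartheta_2\in[3.4,3.6]$. We build private signals whose image is compressed at the undesired receiver, using the digit construction of Besicovitch sets found in Keich \cite{Keich}. We then alternate between the two users, in the spirit of the alternating CSIT schemes of \cite{TJSP}.

Let $m=\lfloor\min(\pi_{01},\pi_{02},1/4)\log P\rfloor$. Let $\chi_1,\dots,\chi_m$ be independent fair bits, and let $U$ be independent of them and uniform on $[0,1]$. The private signal for User $k$ is $S^{(k)}=(S_1,S_2)$, where
\[
\sqrt P\,S_1=-\sum_{l=1}^m\chi_l2^{m-l}a_l+\sqrt{-1}\;2^mU,\qquad \sqrt P\,S_2=\sum_{l=1}^m\chi_l2^{m-l}.
\]
Here $a_l=4-l/m$ if $k=1$, and $a_l=1+l/m$ if $k=2$. The power of this signal is at most $cP^{-1/2}$. At Receiver $i$, after division by $G_{i1}$, it produces
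\[
V_i=\sqrt P(S_1+\vartheta_iS_2)+Z_i/G_{i1},\qquad
\operatorname{Re}V_i=\sum_l\chi_lg_l+\text{noise},\qquad g_l=2^{m-l}(\operatorname{Re}\vartheta_i-a_l).
\]

\begin{lemma}\label{lem:keich}
For the signal $S^{(k)}$ and every channel realization,
\[
|h(V_k)-2m|\le c,\qquad h(V_j)\le2m-\log m+c.
\]
\end{lemma}
\begin{proof}
At either receiver the real and imaginary parts have second moments at most $c\,4^m$, so each has entropy at most $m+c$.

At Receiver $k$, the numbers $|\operatorname{Re}\vartheta_k-a_l|$ decrease in $l$ and exceed $1$. Hence $|g_l|\ge2|g_{l+1}|$ and $|g_m|\ge1$, so the $2^m$ sums $\sum_l\chi_lg_l$ are at mutual distance at least $1$. The density of $\operatorname{Re}V_k$ is then at most $c\,2^{-m}$, and $h(\operatorname{Re}V_k)\ge m-c$. Also
\[
h(\operatorname{Im}V_k\mid\operatorname{Re}V_k)\ge h(\operatorname{Im}V_k\mid\chi_1,\dots,\chi_m,Z_k)=h(2^mU)=m.
\]

At Receiver $j$, there is an index $l_0\le0.7m$ with $|\operatorname{Re}\vartheta_j-a_{l_0}|\le1/m$. Then
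\[
\sum_{l>l_0}|g_l|\le\sum_{r\ge1}2^{m-l_0-r}\,\frac{r+1}{m}=\frac{3\cdot2^{m-l_0}}{m}.
\]
Conditioning on the first $l_0$ bits, and noting that $2^{m-l_0}\ge m$ for large $m$, we get
\[
h(\operatorname{Re}V_j)\le l_0+\log(1+2^{m-l_0}/m)+c\le m-\log m+c.\qedhere
\]
\end{proof}

Divide the block into two halves. In half $k$, the transmitters send $W_{0k}$ with a codebook drawn i.i.d.\ from the law of $S^{(k)}$. Transmitter $1$ adds a codeword for $W_{11}$ that is drawn i.i.d.\ from $\mathcal{N_C}(0,1/2)$ and spans both halves. This is superposition coding over a memoryless channel whose state is known to the receivers \cite{NIT}.

Each receiver first decodes $W_{11}$, treating the private signals as noise. Its output has entropy at least $\log P-c$ per symbol, given $\G$. By Lemma \ref{lem:keich}, the private signal plus noise has entropy at most $2m+c$ in one half and at most $2m-\log m+c$ in the other. So both receivers can decode at the rate
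\[
R_{11}=\log P-2m+\tfrac12\log m-c.
\]
Receiver $k$ then removes this codeword and decodes $W_{0k}$ from half $k$. By Lemma \ref{lem:keich} it can do so at the rate $R_{0k}=m-c$, which is at most $\pi_{0k}\log P$. The sum rate is
\[
\log P+\tfrac12\log m-c\ \ge\ \log P+\tfrac12\log\log P-O(1).
\]
This proves Theorem \ref{thm:gap}(ii).

\section{Conclusion}
We have found the GDoF region of the two user interference channel with limited transmitter cooperation, for all channel strengths, CSIT levels and conferencing protocols. Message sharing and Gaussian superposition, with at most two power allocations, come within $O(\log\log P)$ bits of capacity, and no approximation based only on the channel strengths and CSIT levels has a gap of smaller order. We have not determined the best constant in front of $\log\log P$. Lemma \ref{lem:floor} concerns a single receiver and makes no use of the cooperation model, so it may also help with larger networks.

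\end{document}
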